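\documentclass[prl,aps,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Supersolid phase boundaries of dipolar bosons in uniform and modulated quasi-one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider dipolar bosons in an array of weakly coupled tubes, where a supersolid has been proposed near Luttinger parameter $K=\frac12$. Treating only the inter-tube couplings in mean field, we find the ground state energy in closed form to second order in $\ln 2K$, the lowest order that decides whether superfluid and crystalline order coexist. In a uniform array they do not, and we obtain the exact barrier between them. A period-four modulation of the hopping overcomes this barrier once its relative depth exceeds $0.62|\ln 2K|$. We give the boundaries of the resulting supersolid for arbitrary depth at $K=\frac12$, and show that a deep enough modulation produces a supersolid for every $\frac14<K<1$.
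\end{abstract}

\maketitle

Dipolar quantum gases have turned the supersolid into a laboratory object \cite{Tanzi,Boettcher,Chomaz}, and the condensation of polar molecules \cite{Bigagli} brings much stronger interactions within reach. It is therefore natural to ask when superfluidity and crystalline order can coexist in a strongly correlated gas. Weakly coupled tubes are a good setting for this question, because the correlations within each tube can be kept exactly. The same low-energy theory describes the competition between superconductivity and charge order in striped electronic systems \cite{CT,JLF}.

Fellows and Carr \cite{FC} showed that tilting the dipoles drives such an array from a superfluid (SF) to a density wave (DW). The two orders merge into an $O(4)$ vector when the Luttinger parameter is $K=\frac12$. From the renormalization group (RG) analysis of this point \cite{JLF,Calabrese} they inferred an intermediate supersolid, whose boundaries they could not calculate. Chain mean field theory at exactly $K=\frac12$ gives a direct transition instead \cite{CT}. Ma, T\"urker, Seidel and Yang \cite{Ma} extended that theory using the energy of a tube to first order in $K-\frac12$. They found the supersolid unfavorable and suggested a first-order transition. However, the energy differences that decide the matter are of order $(K-\frac12)^2$, the same as the terms omitted. At that order one needs the energy of a sine-Gordon model with two mutually dual cosines, for which no exact solution is known.

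In this paper we obtain the missing order exactly. We use the $O(4)$ symmetry to relate it to an auxiliary problem that interpolates between two integrable models. This establishes the first-order transition suggested in Ref.~\onlinecite{Ma} and gives its barrier and spinodals. We then show that modulating the hopping from tube to tube makes the supersolid the ground state, and we calculate its boundaries. We work at zero temperature and in chain mean field theory \cite{Schulz,CT,Ma}, which becomes exact for a large number of neighbors. Fluctuations in the planar array are discussed at the end.

We start from the bosonized model of Ref.~\onlinecite{FC}, with $\hbar$ and the sound speed set to one,
\begin{align}
\hat H=\sum_n\int dx\,\Big\{&\frac{1}{2\pi}\Big[K(\partial_x\hat\theta_n)^2+\frac1K(\partial_x\hat\varphi_n)^2\Big]\nonumber\\
&-\frac{J_1j_n}{2}\big(\hat O_{1,n}^\dag\hat O_{1,n+1}+\text{h.c.}\big)\nonumber\\
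&-\frac{J_2}{2}\big(\hat O_{2,n}^\dag\hat O_{2,n+1}+\text{h.c.}\big)\Big\}.
\label{H}
\end{align}
Here $\hat O_{1,n}\propto e^{i\hat\theta_n}$ and $\hat O_{2,n}\propto(-1)^ne^{2i\hat\varphi_n}$ are the SF and checkerboard DW order parameters. In an isolated tube they obey $\langle\hat O_i(x)\hat O_i^\dag(0)\rangle=|x|^{-2\Delta_i}$, with $\Delta_1=1/(4K)$ and $\Delta_2=K$. The couplings $J_1>0$ and $J_2>0$ come from hopping and from the dipolar repulsion, and both are relevant for $\frac14<K<1$. We take them weak enough that the short-distance cutoff drops out. The factors $j_n>0$ allow for a superlattice, and $j_n=1$ in the original model. We write $y_i=2-\Delta_i$ and $\delta=\ln2K$.

Mean field theory minimizes $\hat H$ over products of tube states with $x$-independent order parameters. Let $p(\mu_1,\mu_2)$ be the energy per unit length that one tube gains from the perturbation $-\sum_i\mu_i(\hat O_i+\hat O_i^\dag)$. The cost of holding $|\langle\hat O_1\rangle|=u$ and $|\langle\hat O_2\rangle|=v$ is then ${\cal E}(u,v)=\max_\mu(2\mu_1u+2\mu_2v-p)$. Aligning the phases of neighboring tubes leaves
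\begin{equation}
E=\sum_n\big[{\cal E}(u_n,v_n)-J_1j_nu_nu_{n+1}-J_2v_nv_{n+1}\big].
\label{E}
\end{equation}

Consider first $j_n=1$. Since $2u_nu_{n+1}\le u_n^2+u_{n+1}^2$, and likewise for $v$, a uniform state is optimal. Its energy gain per tube is the maximum of
\begin{equation}
W=p(\mu_1,\mu_2)-\mu_1^2/J_1-\mu_2^2/J_2 .
\label{W}
\end{equation}
With only one field present, each tube is a sine-Gordon model and $p=A_i\mu_i^{2/y_i}$, where $A_i=A(\Delta_i)$ is given in Eq.~(\ref{A}) below. The pure SF and DW states therefore gain
\begin{equation}
W_i=\frac{1-\Delta_i}{y_i}\,A_i\Big(\frac{A_iJ_i}{y_i}\Big)^{1/(1-\Delta_i)} .
\label{Wi}
\end{equation}
We use $X=\ln(W_1/W_2)$ as the control parameter throughout.

At $K=\frac12$ and $X=0$, mixed states with any SF fraction $t=u^2/(u^2+v^2)$ are degenerate \cite{CT}. Our first result is that, for small $\delta$ and $X=O(\delta^2)$, this degeneracy is lifted according to
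\begin{equation}
\ln\frac{W(t)}{W_2}=tX-t(1-t)\big[\kappa\delta^2+O(\delta^3)\big],
\label{main}
\end{equation}
with
\begin{equation}
\kappa=\tfrac43-8(G-L)=0.2560\ldots
\label{kappa}
\end{equation}
Here $G=1-3^{-2}+5^{-2}-\dots\approx0.915966$ is Catalan's constant, and $L=1-2^{-2}+4^{-2}-5^{-2}+\dots\approx0.781302$. A negative $\kappa$ would have meant a supersolid.

To derive this, we regard a tube as a perturbed $SU(2)_1$ Wess-Zumino-Witten model. The real and imaginary parts of $\hat O_1$ and $\hat O_2$ form an $SO(4)$ vector, whose coupling we call $h$. The nine marginal current-current operators couple to a traceless symmetric $4\times4$ matrix $\Lambda$. In an $SO(4)$ covariant scheme the dimensionless couplings run with the length $\ell$ as
\begin{equation}
\frac{dh}{d\ln\ell}=\big[\tfrac32+\Lambda+O(\Lambda^2)\big]h,\qquad
\frac{d\Lambda}{d\ln\ell}=O(\Lambda^2).
\label{RG}
\end{equation}
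The first equation fixes the normalization of $\Lambda$. By power counting, $h$ renormalizes neither $\Lambda$ nor the vacuum energy.

We stop the flow where $h\cdot h=1$. For $\Lambda=0$ the theory is then a rotated sine-Gordon model with a unique gapped vacuum, so renormalized perturbation theory in $\Lambda$ is infrared finite. Listing the invariants up to second order gives
\begin{align}
\ln(\ell^2p)={}&k_0+k_1\,h\Lambda h+k_2\,(h\Lambda h)^2\nonumber\\
&+k_3\,h\Lambda^2h+k_4\,{\rm tr}\Lambda^2+O(\Lambda^3),
\label{inv}
\end{align}
where the $k_i$ are scheme-dependent numbers. Each order is a polynomial, so the expansion also applies to complex $h$ and $\Lambda$.

For the physical tube, $\Lambda=s\sigma$ with $\sigma={\rm diag}(1,1,-1,-1)$, and this does not flow. Reversing $s$ exchanges the two orders. Hence $y_{1,2}=\bar y\pm s+O(s^3)$, with $\bar y=\frac32+O(s^2)$ and $s=\delta/2+O(\delta^3)$. We extend $t$ to $\delta\ne0$ as the SF share of $h\cdot h=1$, and put $c=2t-1$. Then $\mu_1^2\propto t\,\ell^{-2y_1}$, $\mu_2^2\propto(1-t)\ell^{-2y_2}$ and $h\Lambda h=sc$, while the $k_3$ and $k_4$ terms do not depend on $c$. Writing $\ell^{-2}\propto e^l$ with a suitable origin for $l$, Eq.~(\ref{W}) becomes
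\begin{equation}
W\propto e^{l+F}-\frac{e^{\bar yl}}{\bar y}\big[\cosh(\zeta+sl)+c\sinh(\zeta+sl)\big].
\end{equation}
Here $F=k_1sc+k_2s^2c^2$, and $e^{2\zeta}$ is the ratio $J_2/J_1$ measured in the units of the running fields at $l=0$.

Near $X=0$, both $\zeta$ and the optimal $l$ are $O(s)$. To second order the square bracket equals $e^{csl+\Psi}$, with $\Psi=c\zeta+(1-c^2)\zeta^2/2$. Setting $Y=\bar y+sc$ and maximizing over $l$, we find up to a $c$-independent constant
\begin{align}
\ln W&=\frac{YF-\Psi-\ln(Y/\bar y)}{Y-1}+\ln\Big(1-\frac1Y\Big)\nonumber\\
&=\big[(3k_2-4k_1+\tfrac43)s^2+4s\zeta+\zeta^2\big]c^2\nonumber\\
&\quad+(3k_1s-2\zeta)c+O(s^3).
\end{align}
The condition $X=O(s^2)$ requires $\zeta=\frac32k_1s+O(s^2)$. Since $1-c^2=4t(1-t)$, we obtain Eq.~(\ref{main}) with
\begin{equation}
\kappa=\tfrac43+3\big(k_2+\tfrac23k_1+\tfrac34k_1^2\big).
\label{kk}
\end{equation}
The sine-Gordon energy does not determine $k_2$, because it involves only the sum $k_2+k_3+4k_4$.

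We can isolate $k_2$ by applying Eq.~(\ref{inv}) to a different problem. Let $V_n=e^{in\theta}$ have dimension $n^2\Delta$ and be normalized like the $\hat O_i$. Add to the Euclidean action of a single tube the term
\begin{equation}
-\int d^2x\,\big(h_+V_1+h_-V_{-1}+\lambda V_2\big),
\label{aux}
\end{equation}
with non-negative couplings and with $\eta=1-2\Delta$ small and positive. This is a classical Coulomb gas of charges $1$, $-1$ and $2$, which needs no cutoff for $\eta>0$, and $p$ is its pressure. For $\lambda=0$ it is the sine-Gordon model, with $p=A(h_+h_-)^{1/y}$ and $y=2-\Delta$. For $h_+=0$ it is the integrable Bullough-Dodd model, with $p=B(\lambda h_-^2)^{1/y'}$ and $y'=y+\eta$.

At $\eta=0$ the operator $V_2$ is one of the nine marginal operators. Thus $\Lambda=s\sigma+N$, where $s\approx\eta/2$ and $N\propto\lambda\ell^{2\eta}\,{\bf e}\,{\bf e}^T$ with ${\bf e}=(1,i,0,0)^T$. No coupling of charge $-2$ is present, so charge conservation allows only one nonlinear term in the flow. It is a source $2\eta C\lambda\ell^{2\eta}h_-(\ell)$ for $h_+(\ell)$, where $C\approx\pi/\eta$ is a scheme-dependent constant. The flow is solved by
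\begin{equation}
h_-(\ell)=\ell^yh_-,\qquad h_+(\ell)=\ell^y\big(h_++C\lambda h_-\ell^{2\eta}\big).
\end{equation}
Absorbing a constant factor into $\ell$, the condition $h\cdot h=1$ reads
\begin{equation}
h_+h_-\ell^{2y}=1-q,\qquad q=C\lambda h_-^2\ell^{2y'} .
\label{q}
\end{equation}
The sine-Gordon and Bullough-Dodd models sit at $q=0$ and $q=1$.

At this scale $d\ln(h\cdot h)/d\ln\ell=2y+2\eta q$, and comparison with Eq.~(\ref{RG}) gives $hNh=\eta q[1+O(\eta)]$. After an imaginary shift of $\theta$ that equalizes $h_\pm(\ell)$, the matrix $\Lambda$ is therefore $O(\eta)$ on the whole interval $0\le q\le1$. Both integrable models lie within the range of the expansion~(\ref{inv}). Moreover $N^2=0$, so only the $k_2$ term is quadratic in $q$:
\begin{equation}
\ln(\ell^2p/A)=\Phi q+k_2\eta^2q^2+O(\eta^3),
\label{Phi}
\end{equation}
where $\Phi=k_1\eta+O(\eta^2)$.

We now evaluate Eqs.~(\ref{q}) and (\ref{Phi}) at the two ends of the interval. At $\lambda=0$ and $h_\pm=1$, differentiating $p$ with respect to $h_+$ and $\lambda$ gives $\langle V_1\rangle=A/y$ and $\langle V_2\rangle/\langle V_1\rangle=C[1+y\Phi+O(\eta^3)]$. At $q=1$ we have $\ln(B/A)=(\ln C)/y'+\Phi+k_2\eta^2+O(\eta^3)$. Eliminating $C$,
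\begin{align}
R&\equiv\ln\frac BA-\frac1{y'}\ln\frac{\langle V_2\rangle}{\langle V_1\rangle}\nonumber\\
&=\Phi+k_2\eta^2-\frac{\ln(1+y\Phi)}{y'}+O(\eta^3)\nonumber\\
&=\big(k_2+\tfrac23k_1+\tfrac34k_1^2\big)\eta^2+O(\eta^3).
\label{R}
\end{align}
This is the combination that appears in Eq.~(\ref{kk}). All scheme dependence has cancelled, and
\begin{equation}
\kappa=\tfrac43+3\lim_{\eta\to0}R/\eta^2 .
\label{kR}
\end{equation}

Every quantity in $R$ is known from integrability. Put $b=\Delta/2$, $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and $m^y=\pi/\gamma(b)$. The sine-Gordon expectation values at $h_\pm=1$ are \cite{Zam,LZ}
\begin{align}
\ln\frac{\langle V_n\rangle}{m^{2bn^2}}=\int_0^\infty\frac{d\tau}\tau\Big[&\frac{\sinh^2(2nb\tau)}{2\sinh b\tau\,\sinh\tau\,\cosh(y\tau/2)}\nonumber\\
&-2bn^2e^{-2\tau}\Big],
\end{align}
which converges for $n\le2$ when $\eta>0$. Between $n-1$ and $n$ the square bracket changes by $\sinh(2k\tau)[\coth\tau-\tanh(y\tau/2)]-2ke^{-2\tau}$, where $k=(2n-1)b$. Malmst\'en's integral for $\ln\Gamma$ then gives
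\begin{equation}
\frac{\langle V_n\rangle}{\langle V_{n-1}\rangle}=\frac{m^{2k}\gamma(\frac ky)}{y\gamma(k)\gamma(\frac12+\frac ky)},\qquad
A=\frac{m^2\gamma(\frac by)}{\pi\gamma(\frac12+\frac by)} .
\label{A}
\end{equation}
The expression for $A$ holds for all $\Delta<1$.

The Bullough-Dodd free energy was given in Ref.~\onlinecite{FLZZ} and applied to the asymmetric Coulomb gas in Ref.~\onlinecite{Samaj}. In our notation it reads
\begin{align}
B&=\frac{M^2}{16\sqrt3\,\sin(2\pi b/y')\sin(\pi/y')},\nonumber\\
M&=\frac{2\sqrt3\,\Gamma(\frac13)}{\Gamma(1-\frac{2b}{y'})\Gamma(\frac1{y'})}\Big[\frac{4\pi^3}{\gamma(4b)\gamma(b)^2}\Big]^{1/(2y')} .
\end{align}
Using $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$, we obtain $R=R_1+R_2/y'$ with
\begin{align}
R_1&=\ln\frac{\gamma(\frac13)\,\gamma(\frac{2b}{y'})\,\gamma(\frac12+\frac by)}{2\,\gamma(\frac1{y'})\,\gamma(\frac by)},\nonumber\\
R_2&=\ln\frac{4y\,\gamma(b)\,\gamma(3b)\,\gamma(\frac12+\frac{3b}y)}{\gamma(4b)\,\gamma(\frac{3b}y)} .
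\end{align}

To expand these, note that $b=(1-\eta)/4$, $y=(3+\eta)/2$ and $y'=3(1+\eta)/2$. Let $w=\eta/y$, $w'=\eta/y'$ and $g=\ln\gamma$. The identities $g(1-x)=-g(x)$ and $g(x)+g(x+\frac12)=g(2x)+(1-4x)\ln2$ give
\begin{align}
R_1={}&g(\tfrac13)+g(\tfrac13-w')+g(\tfrac13+w')-2g(\tfrac{1+w}3)\nonumber\\
&-g(\tfrac{1-2w}3)-\tfrac43(1+w)\ln2,\nonumber\\
R_2={}&\ln4y+g(\tfrac{1-\eta}4)-g(\tfrac{1+3\eta}4)\nonumber\\
&+g(\eta)-g(w)-g(\tfrac12-w).
\end{align}
In terms of Euler's constant $\gamma_E$ we have $g(x)=-\ln x-2\gamma_Ex+O(x^3)$, $g(\frac12-x)=(2\gamma_E+4\ln2)x+O(x^3)$ and $g'(\frac14)=-2\gamma_E-6\ln2$. Up to $O(\eta^3)$, therefore,
\begin{align}
R_1&=\tfrac8{27}g''(\tfrac13)\eta^2-\tfrac43(1+w)\ln2,\nonumber\\
R_2&=-\tfrac14g''(\tfrac14)\eta^2+(2+6\eta-4w)\ln2 .
\end{align}
The coefficients of $\ln2$ in $R_1$ and $R_2/y'$ are $\mp(\frac43+\frac89\eta-\frac8{27}\eta^2)$, and they cancel. In particular $R$ vanishes at orders $\eta^0$ and $\eta^1$. Equation~(\ref{R}) predicted this without using integrability, so it provides two checks on the argument. Finally, $g''(\frac13)=9L$ and $g''(\frac14)=16G$, so that $R=\frac83(L-G)\eta^2+O(\eta^3)$. Equation~(\ref{kR}) now yields Eq.~(\ref{kappa}).

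Since $\kappa>0$, for small $\delta\ne0$ every mixed state at $X=0$ lies above the two pure states. Lowering $J_2$ from there leaves the SF energy unchanged and raises that of every state with DW order. Lowering $J_1$ favors the DW in the same way. The uniform array thus has no supersolid near $K=\frac12$ at any ratio of the couplings. Its transition is first order, with a barrier $\kappa\delta^2W_1/4$ per unit length of tube. The DW remains metastable for $X<X_+$ and the SF for $X>X_-$, where $X_\pm=\pm\kappa\delta^2+O(\delta^3)$.

The barrier is low, which suggests that a modest change to the lattice could remove it. In magnets, a spatially varying anisotropy is known to favor an oblique orientation of the order parameter \cite{Fishman,Slon}. We borrow this mechanism and modulate the hopping with period four,
\begin{equation}
j_n=1+r,\;1+r,\;1-r,\;1-r,\;\ldots,\qquad0<r<1 .
\label{pattern}
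\end{equation}
A tube lies between two strong bonds (type $a$), two weak bonds (type $c$), or one of each (type $b$). We keep the definition of $X$ in terms of Eq.~(\ref{Wi}), and write $S(x)=\frac12[(1+r)^x+(1-r)^x]$.

For any $\frac14<K<1$ we can find where each pure state is unstable. Scaling gives ${\cal E}(u,0)\propto u^{2/\Delta_1}$, which is strictly convex in $u^2$. Also $-u_nu_{n+1}$ is convex in $(u_n^2,u_{n+1}^2)$, the lattice form of a property familiar from Gross-Pitaevskii theory \cite{LSY}. The best pure SF state is therefore unique and has the symmetry of the lattice. In units of its amplitude at $r=0$, it obeys $2u_n^P=j_{n-1}u_{n-1}+j_nu_{n+1}$ with $P=y_1/\Delta_1$. The solution is
\begin{equation}
u_{a,c}^P=(1\pm r)u_b,\qquad u_b^{P-1/P}=S(1+1/P).
\end{equation}

Each tube in this state is gapped and $\Delta_2<1$, so its DW susceptibility is finite and positive. By scaling it is proportional to $u_n^{-Q}$, with $Q=2(1-\Delta_2)/\Delta_1$. Let $z$ be $J_2$ in units of the value that destabilizes the SF at $r=0$. The instability sets in when $2u_n^Qv_n=z(v_{n-1}+v_{n+1})$ has a positive solution. Eliminating $v_{a,c}=zv_bu_{a,c}^{-Q}$ gives the threshold
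\begin{equation}
z_*^2=\frac{S(1+1/P)^{Q/(P-1)}}{S(-Q/P)} .
\end{equation}

The best pure DW state is unaffected by $r$. Its SF instability is set by the largest eigenvalue of the hopping matrix, which grows from $2$ to $2\sqrt{1+r^2}$. Both pure states are thus unstable when
\begin{equation}
X_+-\frac{\ln(1+r^2)}{2(1-\Delta_1)}<X<X_--\frac{\ln z_*}{1-\Delta_2} .
\label{window}
\end{equation}
Here $X_\pm$ are again the spinodals of the uniform array, which are finite and depend only on $K$.

Inside this interval the ground state must carry both orders. It does so on every tube, because switching on an order next to a tube that has it gains energy linearly in the amplitude, while the cost is of higher order. The superlattice acts only across the tubes, so the DW still breaks a continuous translation symmetry and the state is a supersolid. As $r\to1$, $S(-Q/P)$ diverges and $z_*\to0$. Hence for \emph{every} $\frac14<K<1$ a deep enough modulation produces a supersolid, over a range of $X$ that grows without bound.

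At $K=\frac12$ we can be more precise. Here ${\cal E}\propto(u^2+v^2)^2$, so the whole of Eq.~(\ref{E}) is convex in the variables $u_n^2$ and $v_n^2$. A pure state with no linear instability is then a global minimum. With $X_\pm=0$, $X=2\ln(J_1/J_2)$, $P=3$ and $Q=2$, the supersolid occupies exactly the interval
\begin{equation}
\frac1{1+r^2}<\frac{J_1^2}{J_2^2}<\frac{(1+r)^{-2/3}+(1-r)^{-2/3}}{(1+r)^{4/3}+(1-r)^{4/3}} .
\label{exact}
\end{equation}

Both transitions are continuous, and the effect is not special to the pattern~(\ref{pattern}). To see this, take any periodic $j_n$ on a ring of tubes at $K=\frac12$, and suppose that $E$ has two distinct minima. By strict convexity of ${\cal E}$ in $\rho_n=u_n^2+v_n^2$, they share the same $\rho_n$. For given $\rho_n$ the stationarity equations are linear, and the Perron-Frobenius theorem fixes the profiles of $u$ and $v$ up to scale. Weight can then be moved between them at fixed $\rho_n$ only if both profiles are proportional to $\sqrt{\rho_n}$.

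In that case $v_n^3\propto v_{n-1}+v_{n+1}$. Evaluating this at the largest and smallest $v_n$ shows that the profile is uniform, and the equation for $u$ then requires $j_{n-1}+j_n$ to be constant. So for any modulation of minimal period three or more, however weak, the minimum is unique and varies continuously with $J_1/J_2$. It is a pure DW at small ratio, a pure SF at large ratio, and never vanishes. It must therefore pass through a supersolid interval.

We can now combine the two calculations to find how deep the modulation~(\ref{pattern}) must be when $\delta$ is small. The energy~(\ref{E}) is a sum over identical segments $abc$, alternately reflected, which share their end tubes equally. Repeating the best segment gives a global minimum, so we need only states of period four. To second order, the effects of $r$ and $\delta$ add, since a shift by two tubes reverses $r$ and forbids a cross term.

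To find the $r^2$ term we set $\delta=0$ and choose units with ${\cal E}=\frac12(u^2+v^2)^2$ and $J_1=J_2=1$. Then $(u,v)=(\sqrt t,\sqrt{1-t})$ and $W=\frac12$. The modulation exerts forces $\sqrt t\,(2r,0,-2r,0)$ on successive $u_n$. At this wave vector the stiffness is $6$ parallel to $(u,v)$ and $2$ perpendicular to it, so $W$ increases by $r^2t[t/6+(1-t)/2]$. Adding this to Eq.~(\ref{main}) gives
\begin{align}
\ln\frac{W(t)}{W_2}&=t\Big(X+\frac{r^2}3\Big)+\Omega\,t(1-t),\nonumber\\
\Omega&=\tfrac23r^2-\kappa\delta^2,
\end{align}
up to third order in $r$ and $\delta$. To this accuracy a supersolid exists if and only if $\Omega>0$, that is,
\begin{equation}
r>\sqrt{2-12(G-L)}\;|\ln2K|\approx0.62\,|\ln2K| .
\label{threshold}
\end{equation}
It occupies the range $|X+r^2/3|<\Omega$, across which the SF fraction varies as $t=\frac12+(X+r^2/3)/(2\Omega)$.

The numerical coefficients above will be modified by fluctuations when each tube has only two neighbors, and we have not calculated these corrections. Nor have we settled the uniform array far from $K=\frac12$. Two arguments indicate, however, that our qualitative conclusions survive in the plane. Both assume, as in Refs.~\onlinecite{FC,JLF}, that the array is ordered at the $O(4)$ point.

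The first uses the sigma model of those papers at small coupling. Put it on a lattice, with gradient kernels $\omega_1(k)$ and $\omega_2(k)$ for the SF and DW components. The fluctuations about a uniform state have kernels $\omega_1$, $\omega_2$ and $(1-t)\omega_1+t\omega_2$. Apart from terms linear in $t$, the one-loop potential is $\frac12\int_k\ln[(1-t)\omega_1+t\omega_2]$. This is concave and selects a pure state, an instance of order by disorder \cite{Henley}. There is no conflict with the tetracritical fixed point of Ref.~\onlinecite{Calabrese}, which describes the vicinity of the transition to the disordered phase, and only for models in its basin of attraction.

The second concerns a slow modulation $j_n=1+\epsilon+r\cos kn$, where $\epsilon=0$ marks the SF-DW crossing. With $t=\cos^2\vartheta$, symmetry fixes the leading terms in the energy to be $\frac12\rho_\perp(\partial_n\vartheta)^2-D(j_n-1)\cos2\vartheta$, where $\rho_\perp$ and $D$ are constants of the ordered state. For $r\ll k^2\ll1$, relaxing the modulated part of $\vartheta$ leaves $-D\epsilon\cos2\vartheta-(D^2r^2/\rho_\perp k^2)\sin^22\vartheta$. The last term outweighs any $O(\delta^2)$ barrier when $|\delta|\ll r/k$, and gives a supersolid for $|\epsilon|<2|D|r^2/(\rho_\perp k^2)$.

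An experiment would need a transverse superlattice that changes the barriers between tubes while keeping their spacings and densities equal. The dipole angle and the overall lattice depth then tune $K$ and $J_1/J_2$, as in Ref.~\onlinecite{FC}. Little fine tuning is required: Eq.~(\ref{exact}) gives approximately $0.89<J_1/J_2<1.05$ for $r=0.5$, and $0.74<J_1/J_2<1.49$ for $r=0.9$. A sweep across a uniform array should show an abrupt exchange of inter-tube phase coherence for density order. Above the threshold~(\ref{threshold}), this jump should split into two continuous transitions with both signals present between them.

In summary, we have determined the chain mean field phase diagram of coupled dipolar tubes near their $O(4)$ point at the order needed to decide on coexistence. The uniform array has a first-order SF-DW transition with barrier coefficient $\kappa=\frac43-8(G-L)$. A modulated hopping replaces it by a supersolid, whose boundaries we have found in closed form at and near $K=\frac12$, and which can be reached throughout the range of $K$ in which the two orders compete.

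\begin{thebibliography}{99}

\bibitem{Tanzi} L. Tanzi \emph{et al.}, Phys. Rev. Lett. {\bf 122}, 130405 (2019).

\bibitem{Boettcher} F. B\"ottcher \emph{et al.}, Phys. Rev. X {\bf 9}, 011051 (2019).

\bibitem{Chomaz} L. Chomaz \emph{et al.}, Phys. Rev. X {\bf 9}, 021012 (2019).

\bibitem{Bigagli} N. Bigagli \emph{et al.}, Nature {\bf 631}, 289 (2024).

\bibitem{CT} S. T. Carr and A. M. Tsvelik, Phys. Rev. B {\bf 65}, 195121 (2002).

\bibitem{JLF} A. Jaefari, S. Lal, and E. Fradkin, Phys. Rev. B {\bf 82}, 144531 (2010).

\bibitem{FC} J. M. Fellows and S. T. Carr, Phys. Rev. A {\bf 84}, 051602(R) (2011); arXiv:1105.3873.

\bibitem{Calabrese} P. Calabrese, A. Pelissetto, and E. Vicari, Phys. Rev. B {\bf 67}, 054505 (2003).

\bibitem{Ma} K. K. W. Ma, O. T\"urker, A. Seidel, and K. Yang, \emph{Competing phases and intertwined orders in coupled wires near the self-dual point}, arXiv:2307.13169 (2023). The Luttinger parameter used there and in Refs.~\onlinecite{CT,JLF} is twice ours.

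\bibitem{Schulz} H. J. Schulz, Phys. Rev. Lett. {\bf 77}, 2790 (1996).

\bibitem{Zam} Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125 (1995).

\bibitem{LZ} S. Lukyanov and A. Zamolodchikov, Nucl. Phys. B {\bf 493}, 571 (1997). Their $\beta^2$ is our $b$.

\bibitem{FLZZ} V. Fateev, S. Lukyanov, A. Zamolodchikov, and Al. Zamolodchikov, Nucl. Phys. B {\bf 516}, 652 (1998), Secs.~3 and 4. Their $b^2$, $\mu$ and $\mu'$ are our $-4b$, $-\lambda$ and $-h_-$.

\bibitem{Samaj} L. \v{S}amaj, J. Stat. Phys. {\bf 111}, 261 (2003).

\bibitem{Fishman} S. Fishman and A. Aharony, Phys. Rev. B {\bf 18}, 3507 (1978).

\bibitem{Slon} J. C. Slonczewski, Phys. Rev. Lett. {\bf 67}, 3172 (1991).

\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000).

\bibitem{Henley} C. L. Henley, Phys. Rev. Lett. {\bf 62}, 2056 (1989).

\end{thebibliography}

\end{document}
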